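# A pointwise transference principle for the Dirichlet and Poisson problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a degenerate elliptic operator in an open set, we bound the solution of the Poisson problem pointwise by the solution of the Dirichlet problem whose boundary datum is the area function of the source. The bound holds exactly when the set satisfies a capacity density condition. Under that condition the two problems are equivalent in $L^p(\mu)$ for every boundary measure $\mu$ and every $0<p\le\infty$. For doubling $\mu$ and $1<p<\infty$, they are also equivalent to the adjoint Poisson-regularity problem, even with divergence-form data only. This strengthens theorems of Mourgoglou–Poggi–Tolsa and of Mandô.

## 1. Introduction

### 1.1. The problems

Let $\Omega\subsetneq\mathbb R^n$, $n\ge2$, be open and nonempty. Let $w\in L^1_{\rm loc}(\Omega)$ be positive a.e., and put $m(E)=\int_{E\cap\Omega}w\,dx$. Let $L=-\operatorname{div}(wA\nabla)$, where $A$ is real, measurable, bounded and uniformly elliptic, but not necessarily symmetric.

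For $x\in\Omega$ and $\xi\in\partial\Omega$ write
$$\delta(x)=\operatorname{dist}(x,\partial\Omega),\quad B_x=B(x,\delta(x)),\quad \Delta_x=2B_x\cap\partial\Omega,\quad \gamma(\xi)=\{x\in\Omega:\xi\in\Delta_x\}.$$
Let $\hat x$ be a boundary point nearest to $x$, and let $\langle h\rangle_E$ be the $m$-average of $h$ on $E$. Put $d\lambda(y)=dm(y)/m(B_y)$ and
$$W_qh(x)=\langle|h|^q\rangle_{B_x/2}^{1/q},\qquad \mathcal Nh(\xi)=\sup_{\gamma(\xi)}|h|,\qquad \mathcal Ah(\xi)=\int_{\gamma(\xi)}|h|\,d\lambda ,$$
with $\sup\emptyset=0$. Set $W=W_2$, $\widetilde{\mathcal N}=\mathcal NW$ and $\widetilde{\mathcal A}=\mathcal AW$.

Interior data $(f,F)$ are always bounded and compactly supported in $\Omega$. We write $S(f,F)$ for the variational solution of $Lu=wf-\operatorname{div}(wF)$ with zero boundary values, and $S^*(f,F)$ for its analogue with $A^T$ in place of $A$. We write $u_g(x)=\int g\,d\omega^x$, where $\omega^x$ is elliptic measure. These objects are constructed in Section 2.

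Given a Borel measure $\mu$ on $\partial\Omega$, let $\|\cdot\|_p=\|\cdot\|_{L^p(\mu)}$. Consider the estimates
$$\|\mathcal Nu_g\|_p\le C\|g\|_p\qquad(g\in C_c(\partial\Omega)),\tag{$D_p$}$$
$$\|\widetilde{\mathcal N}S(f,F)\|_p\le C\big(\|\widetilde{\mathcal A}(\delta^2f)\|_p+\|\widetilde{\mathcal A}(\delta F)\|_p\big),\tag{$PD_p$}$$
$$\|\widetilde{\mathcal N}(\rho\nabla S^*(f,F))\|_{p'}\le C\big(\|\widetilde{\mathcal A}(\rho\delta f)\|_{p'}+\|\widetilde{\mathcal A}(\rho F)\|_{p'}\big),\tag{$PR^*_{p'}$}$$
where $\rho(x)=m(2B_x)/(2\delta(x)\mu(\Delta_x))$.

### 1.2. Previous results

For $1<p<\infty$ consider the following statements.

- (i) $(D_p)$ holds.
- (ii) $(PD_p)$ holds.
- (iii) $(PD_p)$ holds for $F=0$.
- (iv) $(PD_p)$ holds for $f=0$.
- (v) $(PR^*_{p'})$ holds.
- (vi) $(PR^*_{p'})$ holds for $F=0$.

Mourgoglou, Poggi and Tolsa [MPT] proved the equivalence of all of these except (iii). They took $w=1$, $n\ge3$, and a corkscrew domain with $(n-1)$-Ahlfors regular boundary that is bounded or has unbounded boundary.

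The most general result I know is that of Mandô [M, Theorem 1.5]. It states that (i)–(vi) are equivalent under five hypotheses.

- (H1) $\Omega$ has corkscrew points at all scales.
- (H2) $\mu$ is doubling.
- (H3) $m$ is the restriction of a doubling measure on $\mathbb R^n$.
- (H4) For some $\varepsilon>0$, the ratio $\rho(\xi,r)=m(B(\xi,r))/(r\mu(B(\xi,r)))$ satisfies $\rho(\xi,tr)\le Ct^{1-\varepsilon}\rho(\xi,r)$ for $\xi\in\partial\Omega$ and $t>1$.
- (H5) The measure in (H3) has unique gradients and supports a Poincaré inequality on all balls centred in $\overline\Omega$.

Mandô raises the question whether an interior Poincaré inequality would suffice.

There is related work for Ahlfors regular boundaries. Systems are treated in [MZ]. Dirichlet solutions are approximated by Poisson solutions in [MP], with Neumann analogues in [MPU]. In [GMT], a tent-space estimate for $\nabla u_g$ is shown to imply the weak-$A_\infty$ property, that is, $(D_q)$ for some $q$.

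### 1.3. New results

Our standing assumptions concern only the weight inside $\Omega$.

**(V)** There are $C,d$ such that $m(B(x,R))\le C(R/r)^d\,m(B(x,r))$ whenever $x\in\Omega$ and $0<r\le\min\{R,\delta(x)\}$.

**(P)** If $B$ has radius $r$ and $4B\subset\Omega$, then $\langle|\phi-\langle\phi\rangle_B|\rangle_B\le Cr\langle|\nabla\phi|^2\rangle_{2B}^{1/2}$ for smooth $\phi$. Gradients are unique: on an open subset of $\Omega$, if smooth $\phi_k\to0$ in $L^1(m)$ and $\nabla\phi_k\to V$ in $L^2(m)$, then $V=0$.

Both hold in every open set when $w=1$ or $w\in A_2(\mathbb R^n)$. To define $S$ one needs a qualitative condition.

**(T)** For each compact $K\subset\Omega$, $\int_K\phi^2\,dm\le C_K\int|\nabla\phi|^2\,dm$ for all $\phi\in C_c^\infty(\Omega)$.

Our only condition on the boundary, which implies (T), is the following.

**(C)** There are $C,\Lambda\ge1$ such that
$$\int_{B_x/2}\phi^2\,dm\le C\delta(x)^2\int_{\Lambda B_x}|\nabla\phi|^2\,dm\qquad(x\in\Omega,\ \phi\in C_c^\infty(\Omega)).$$

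This is a capacity density condition seen from inside $\Omega$; compare [KLT]. For $w=1$ it follows from the usual capacity density condition by Maz'ya's inequality. So it holds in the domains of [MPT] and in every simply connected planar domain.

Mandô's hypotheses imply ours. Indeed, (H3) gives (V), (H5) gives (P), and the boundary Poincaré inequality [M, Theorem 2.5] on $B(\hat x,2\delta(x))$ gives (C) with $\Lambda=3$.

Fix $s\in[2,\infty)$ for which the interior Sobolev inequality (I1) below holds. The value $s=2$ and some $s>2$ always qualify. For $w=1$ and $n\geq3$ one may take $s=2n/(n-2)$. Put
$$[u]=W_su+W(\delta\nabla u),\qquad a_{f,F}=W_{s'}(\delta^2f)+W(\delta F).$$
A constant is *structural* if it depends only on $n$, $s$, ellipticity, and the constants in (V), (P), (C) and (I1).

**Theorem A.** *Assume (V), (P) and (T). The following are equivalent.*

(a) *Condition (C) holds.*

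(b) *There is $C$ such that, for all data and all $x\in\Omega$,*
$$[S(f,F)](x)\le C\int_{\partial\Omega}\mathcal A(a_{f,F})\,d\omega^x.\tag{1.1}$$

(c) *There is $C$ such that $W(S(f,0))(x)\le C\int\widetilde{\mathcal A}(\delta^2f)\,d\omega^x$ for all $f$ and $x$.*

*Under (a), the constant in (1.1) is structural.*

No boundary measure appears in (1.1), so it transfers estimates in very general function spaces. A *gauge* is a monotone, positively homogeneous map from nonnegative Borel functions to $[0,\infty]$ such that $h_k\uparrow h$ implies $\|h_k\|\uparrow\|h\|$. No triangle inequality is required.

**Theorem B.** *Assume (V), (P) and (C). Let $\|\cdot\|_X$ be a gauge on $\partial\Omega$ and $\|\cdot\|_Y$ a gauge on $\Omega$. If one of the following holds with a constant $K\in(0,\infty)$, then all hold with constant $CK$, where $C$ is structural.*

1. $\|u_g\|_Y\le K\|g\|_X$ *for all* $0\le g\in C_c(\partial\Omega)$.
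2. $\|[S(f,F)]\|_Y\le K\|\mathcal A(a_{f,F})\|_X$ *for all* $f,F$.
3. $\|WS(f,0)\|_Y\le K\|\widetilde{\mathcal A}(\delta^2f)\|_X$ *for all* $f$.
4. $\|WS(0,F)\|_Y\le K\|\widetilde{\mathcal A}(\delta F)\|_X$ *for all* $F$.

*In particular, (i)–(iv) are equivalent for every Borel measure $\mu$ on $\partial\Omega$ and every $0<p\le\infty$.*

The last assertion is the case $\|g\|_X=\|g\|_p$, $\|h\|_Y=\|\mathcal Nh\|_p$. Other choices give two-weight, weak-type, Lorentz and Orlicz versions.

**Theorem C.** *Assume (V), (P) and (C). Let $\mu$ be doubling on $\partial\Omega$ and let $1<p<\infty$. Then (i)–(vi) are equivalent to each other and to each of the following.*

- (vii) $(PR^*_{p'})$ *holds for* $f=0$.
- (viii) $\|\widetilde{\mathcal N}(\delta\nabla u_g)\|_p\le C\|g\|_p$ *for all* $g\in C_c(\partial\Omega)$.

Thus Mandô's equivalences need no corkscrew points, no relation between $\mu$ and $m$, and no weight outside $\Omega$. For (i)–(iv), doubling of $\mu$ and the restriction $1<p<\infty$ are also unnecessary. To my knowledge, (1.1) and the sufficiency of (vii) and (viii) are new even in the setting of [MPT].

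Section 6 shows that (C) cannot be dropped from Theorems B and C. It also shows that (H5) cannot simply be replaced by (P) in Mandô's theorem.

## 2. Preliminaries

From now on (V), (P) and (T) hold. We write $\|\cdot\|$ for the $L^2(m)$ norm, and
$$\mathcal E(u,v)=\int A\nabla u\cdot\nabla v\,dm,\qquad \kappa(x)=m(B_x)/\delta(x)^2 .$$
Let $\mathcal L^+$ be the set of nonnegative, compactly supported Lipschitz functions on $\mathbb R^n$.

By (V), $m$ is finite on bounded sets. Also $m(B(x,r))\simeq m(B(y,r'))$ when $r\simeq r'\simeq\delta(x)\simeq\delta(y)\gtrsim|x-y|$. We use this without comment. Since $z\in B_y/4$ whenever $y\in B_z/5$, we have
$$\nu(z):=\int1_{B_y/4}(z)\,d\lambda(y)\simeq1,\qquad\text{and by Fubini}\quad\int|h|\,dm\lesssim\int W_1h\,dm.\tag{2.1}$$
If $B_y/2$ meets $B_x/2$, then $\delta(x)/3<\delta(y)<3\delta(x)$ and $\Delta_y\subset8B_x$. Hence
$$\widetilde{\mathcal A}h\lesssim Wh(x)\,1_{8B_x}\qquad\text{if $h$ vanishes outside }B_x/2.\tag{2.2}$$

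We use the standard interior consequences of doubling and the Poincaré inequality; see [FKS], [HK], [HKM] and [DFM, Section 11]. Let $B\subset\Omega$ be a ball of radius $r$ and let $0<t<1$.

- **(I1)** $\langle|v-\langle v\rangle_B|^s\rangle_B^{1/s}\lesssim r\langle|\nabla v|^2\rangle_B^{1/2}$.
- **(I2)** A solution of $Lu=0$ in $B$ is continuous, and $\sup_{tB}|u|+r\langle|\nabla u|^2\rangle_{tB}^{1/2}\le C_t\langle|u|\rangle_B$.
- **(I3)** A nonnegative supersolution in $B$ satisfies $\langle h\rangle_{tB}\le C_t\operatorname{ess\,inf}_{tB}h$. A nonnegative solution satisfies Harnack's inequality $\sup_{tB}h\le C_t\inf_{tB}h$.

Let $H_0$ be the completion of $C_c^\infty(\Omega)$ for the norm $\|\nabla\phi\|$. By (T) and (P) it embeds in $H^1_{\rm loc}(\Omega,m)$. The Lax–Milgram theorem defines $u=S(f,F)$ and $v=S^*(f,F)$ in $H_0$ by
$$\mathcal E(u,\zeta)=\mathcal E(\zeta,v)=\int(f\zeta+F\cdot\nabla\zeta)\,dm\qquad(\zeta\in H_0).$$
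We say that $v\in H^1_{\rm loc}(\Omega,m)$ has *finite energy* if $\|\nabla v\|<\infty$.

**Lemma 2.1.** *Let $v$ have finite energy and let $h\in H_0$.*

(a) *If $|v|\le|h|$, then $v\in H_0$.*

(b) *Let $B$ be a ball. Suppose that $v\le|h|$ on $\Omega\setminus B$ and that $v\le0$ near $\Omega\cap\partial B$. Suppose also that $\mathcal E(v,\zeta)\le0$ for all $0\le\zeta\in H_0$ vanishing on $B$. Then $v\le0$ on $\Omega\setminus B$.*

*Proof.* (a) Take $h_j\in C_c^\infty(\Omega)$ converging to $h$. The functions $\min(v^\pm,|h_j|)$ are compactly supported and bounded in $H_0$. They converge to $v^\pm$ in $L^2_{\rm loc}(m)$, so weak compactness gives $v^\pm\in H_0$.

(b) By (a), $\zeta=v^+1_{\Omega\setminus B}\in H_0$. Then $\mathcal E(\zeta,\zeta)=\mathcal E(v,\zeta)\le0$, so $\zeta=0$. ∎

**Elliptic measure.** For $\phi\in\mathrm{Lip}_c(\mathbb R^n)$, let $u_\phi$ be the solution of $Lu=0$ with $u_\phi-\phi\in H_0$. Suppose $\phi\le M$ on $\partial\Omega$, where $M\ge0$, and let $\tau>0$. Then
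$$(u_\phi-M-\tau)^+\le|u_\phi-\phi|+(\phi-M-\tau)^+\in H_0 .$$
Testing with the left side and letting $\tau\to0$ gives $u_\phi\le M$.

So $\phi|_{\partial\Omega}\mapsto u_\phi(x)$ is a well-defined positive functional of norm at most $1$. Its representing measure is $\omega^x$. This is also the construction in [M].

Let $\phi,\psi\in\mathcal L^+$, let $\phi$ vanish outside a ball $B$, and let $M\ge0$. Lemma 2.1(b), applied to $u_\phi-u_\psi-M-\tau$ with $h=u_\phi-\phi$, gives
$$u_\phi\le u_\psi+M\text{ on }\Omega\cap\partial B\quad\Longrightarrow\quad u_\phi\le u_\psi+M\text{ on }\Omega\setminus B.\tag{2.3}$$

**Lemma 2.2.** *The supersolution $P_y=S(\delta(y)^{-2}1_{B_y/2},0)$ is nonnegative. Moreover $\|\nabla P_y\|^2\simeq\kappa(y)\langle P_y\rangle_{B_y/2}$, and $P_y\gtrsim1$ on $B_y/2$.*

*Proof.* The first two assertions follow by testing with $P_y^-$ and $P_y$. Testing with a cutoff equal to $1$ on $B_y/2$ and supported in $\frac34B_y$ gives $\kappa(y)\lesssim\kappa(y)^{1/2}\|\nabla P_y\|$. Hence $\langle P_y\rangle_{B_y/2}\gtrsim1$, and (I3) finishes the proof. ∎

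Boundary decay follows from (C) by Moser's logarithmic estimate.

**Lemma 2.3.** *Assume (C), and let $z\in\Omega$. Let $u$ be a finite-energy solution in $\Omega$. Suppose that on $\Omega\cap B(z,R)$ it is bounded, nonnegative, and equal to an element of $H_0$. Then, with structural $C,\beta>0$,*
$$u(z)\le C(\delta(z)/R)^\beta\sup_{\Omega\cap B(z,R)}u.\tag{2.4}$$

*Proof.* Suppose that $2\Lambda B_x\subset B(z,R)$ and that $u\le1$ on $\Omega\cap2\Lambda B_x$. Take $\eta\in C_c^\infty(2\Lambda B_x)$ with $0\le\eta\le1$, $\eta=1$ on $\Lambda B_x$, and $|\nabla\eta|\lesssim1/\delta(x)$. For $\tau>0$ put
$$\ell=\log\frac{1+\tau}{1+\tau-u},\qquad\zeta=\eta^2\Big(\frac1{1+\tau-u}-\frac1{1+\tau}\Big).$$
Both $\eta\ell$ and $\zeta$ have finite energy and lie between $0$ and $C_\tau\eta u$. By Lemma 2.1(a) they belong to $H_0$.

The identity $\mathcal E(u,\zeta)=0$ gives $\|\eta\nabla\ell\|^2\lesssim\int\eta|\nabla\ell||\nabla\eta|\,dm$. Hence $\|\eta\nabla\ell\|^2\lesssim\kappa(x)$. Condition (C) extends to $H_0$ by density, and applied to $\eta\ell$ it gives $\langle\ell^2\rangle_{B_x/2}\lesssim1$.

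By Harnack's inequality, $1-u\le C(1-u(x))$ on $B_x/2$. Letting $\tau\to0$ we obtain $1-u(x)\gtrsim1$. By homogeneity there is therefore a structural $\theta<1$ with
$$u(x)\le\theta\sup_{\Omega\cap2\Lambda B_x}u\qquad\text{whenever }2\Lambda B_x\subset B(z,R).$$

Put $R_j=((1+2\Lambda)^j-1)\delta(z)$. If $|x-z|\le R_j$, then $2\Lambda B_x\subset B(z,R_{j+1})$. Iterating while $R_{j+1}\le R$ proves (2.4). ∎

We record two consequences under (C). First, (2.4) holds for $u_\phi$ whenever $\phi\in\mathcal L^+$ vanishes on $\partial\Omega\cap B(z,R)$. Indeed, we can make $\phi$ vanish on $B(z,R/2)$ without changing its boundary values.

Second, apply the lemma to $1-u_\psi$, where $1_{B(z,R/2)}\le\psi\le1_{B(z,R)}$. This gives
$$\omega^z(B(z,R))\ge1-C(\delta(z)/R)^\beta.$$
So $\omega^z$ is a probability measure, and $u_g$ attains the boundary values $g\in C_c(\partial\Omega)$ continuously. Use this bound at the point of the segment $[y,\hat y]$ at distance $c\delta(y)$ from $\hat y$, with $c$ small. Harnack's inequality in $B_y$ then gives
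$$\omega^z(\Delta_y)\ge\omega^z\big(B(\hat y,\delta(y)/2)\big)\gtrsim1\qquad(z\in B_y/2).\tag{2.5}$$

## 3. The pointwise bound and Theorem B

Assume (C) in this section. The next lemma is a version of the classical comparison of the Green function with elliptic measure [CFMS].

**Lemma 3.1.** *Let $f,F$ vanish outside $B_y/4$, and let $u=S(f,F)$. Let $h\ge0$ have finite energy, with $\mathcal E(h,\zeta)\ge0$ for all $0\le\zeta\in H_0$ and $h\ge1$ on $B_y/2$. Then*
$$[u](x)\lesssim a_{f,F}(y)\operatorname*{ess\,inf}_{B_x/2}h\qquad\text{for every }x\in\Omega.$$

*Proof.* Write $a=a_{f,F}(y)$. By (C) and (I1),
$$[\zeta](x)\lesssim\kappa(x)^{-1/2}\|\nabla\zeta\|\qquad(\zeta\in H_0).$$
Testing the equation with $u$ gives $\|\nabla u\|^2\lesssim\kappa(y)\,a\,[u](y)$. Hence $\|\nabla u\|\lesssim a\kappa(y)^{1/2}$, and
$$[u](x)\lesssim a\,(\kappa(y)/\kappa(x))^{1/2}.\tag{3.1}$$

Let $B=\frac38B_y$. By (I2) and (3.1) with $x=y$, we have $|u|\le Ca$ near $\partial B$. Lemma 2.1(b), applied to $\pm u-Cah$, gives $|u|\le Cah$ on $\Omega\setminus B$.

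If $\frac34B_x$ is disjoint from $B$, then (I2) gives $[u](x)\lesssim a\langle h\rangle_{\frac34B_x}$.

Otherwise $\delta(x)\simeq\delta(y)$, and $\frac34B_x\cap\frac12B_y$ contains a ball of radius $c\delta(x)$. Then $\langle h\rangle_{\frac34B_x}\gtrsim1$, and the same bound follows from (3.1).

In both cases (I3) completes the proof. ∎

### Proof of (a)⇒(b)⇒(c) in Theorem A

Let $u=S(f,F)$ and $a=a_{f,F}$. Set $(f_y,F_y)=\nu^{-1}1_{B_y/4}\,(f,F)$. This depends continuously on $y$ in $L^2(m)$, and it vanishes for $y$ outside a compact subset of $\Omega$. By (2.1),
$$u=\int S(f_y,F_y)\,d\lambda(y)\ \text{ in }H_0,\qquad a_{f_y,F_y}(y)\lesssim a(y).\tag{3.2}$$

For each $y$ choose $\psi\in\mathcal L^+$ with $1_{B(\hat y,\delta(y)/2)}\le\psi\le1_{B(\hat y,\delta(y))}$. By (2.5), Lemma 3.1 applies with $h=Cu_\psi$. Also $u_\psi(x)\le\omega^x(\Delta_y)$. Since $[\cdot](x)$ is a continuous seminorm on $H_0$, (3.2) and Fubini's theorem give
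$$[u](x)\lesssim\int a(y)\,\omega^x(\Delta_y)\,d\lambda(y)=\int_{\partial\Omega}\mathcal Aa\,d\omega^x .$$
This is (b). Statement (c) follows because $W_{s'}\le W\le W_s$. ∎

We may instead take $h=CP_y$ in this argument, by Lemma 2.2. This gives
$$[S(f,F)]\lesssim WS(f^\sharp,0),\qquad f^\sharp(z)=\int a_{f,F}(y)\,\delta(y)^{-2}1_{B_y/2}(z)\,d\lambda(y).\tag{3.3}$$
The function $f^\sharp$ is bounded and compactly supported in $\Omega$.

The idea of approximating Dirichlet solutions by Poisson solutions with controlled data is due to Mourgoglou and Poggi [MP]. We need a version with pointwise control.

**Lemma 3.2.** *Let $\phi\in\mathcal L^+$. There are data $F_\varepsilon$ and $f_\varepsilon$ such that $v_\varepsilon=S(0,F_\varepsilon)$ tends to $u_\phi$ in $H^1_{\rm loc}(\Omega,m)$ as $\varepsilon\to0$, and*
$$Wv_\varepsilon\lesssim WS(f_\varepsilon,0),\qquad\widetilde{\mathcal A}(\delta F_\varepsilon)(\xi)+\widetilde{\mathcal A}(\delta^2f_\varepsilon)(\xi)\lesssim\sup_{B(\xi,C\varepsilon)}\phi .$$

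*Proof.* Put $\psi_\varepsilon=\min\{1,(\delta/\varepsilon-1)^+\}$ and $F_\varepsilon=\phi A\nabla\psi_\varepsilon$. Then $\phi\psi_\varepsilon\in H_0$. For $\zeta\in H_0$,
$$\mathcal E\big((v_\varepsilon-\phi\psi_\varepsilon)-(u_\phi-\phi),\zeta\big)=\int(1-\psi_\varepsilon)A\nabla\phi\cdot\nabla\zeta\,dm .$$
By dominated convergence, $v_\varepsilon-\phi\psi_\varepsilon\to u_\phi-\phi$ in $H_0$. This gives the local convergence.

Let $f_\varepsilon$ be the function $f^\sharp$ of (3.3) for the data $(0,F_\varepsilon)$. Each of $|\delta F_\varepsilon|$, $W(\delta F_\varepsilon)$, $\delta^2f_\varepsilon$ and $W(\delta^2f_\varepsilon)$ vanishes unless $\delta\simeq\varepsilon$. Each is bounded at $y$ by $C\sup_{B(y,C\varepsilon)}\phi$. Finally, $\lambda(\gamma(\xi)\cap\{\delta\simeq\varepsilon\})\lesssim1$ by (V). ∎

### Proof of Theorem B

*1⇒2.* The function $\mathcal A(a_{f,F})$ is lower semicontinuous by Fatou's lemma. It is therefore an increasing limit of nonnegative functions $g_k\in C_c(\partial\Omega)$. By (1.1), $[S(f,F)]\le C\lim_k u_{g_k}$. Now apply statement 1 and the gauge properties.

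*2⇒3 and 2⇒4* follow from $W_{s'}\le W\le W_s$.

*3⇒1 and 4⇒1.* Extend $g$ to a nonnegative function in $C_c(\mathbb R^n)$. Given $\tau>0$, choose $\phi\in\mathcal L^+$ with $(g-2\tau)^+\le\phi\le(g-\tau)^+$. By uniform continuity, for small $\varepsilon$ we have
$$\sup_{B(\xi,C\varepsilon)}\phi\le g(\xi)\qquad\text{for all }\xi\in\partial\Omega .$$
Under either hypothesis, Lemma 3.2 then gives $\|Wv_\varepsilon\|_Y\le CK\|g\|_X$.

Pointwise, $Wv_\varepsilon\to Wu_\phi\gtrsim u_\phi$. Every gauge satisfies $\|\liminf h_k\|\le\liminf\|h_k\|$, so $\|u_\phi\|_Y\le CK\|g\|_X$. Since $|u_\phi-u_g|\le2\tau$, we conclude by letting $\tau\to0$. ∎

## 4. Necessity of (C)

We prove (c)⇒(a) in Theorem A. This is analogous to Ancona's characterization of capacity density by harmonic measure [An]. Here the hypothesis gives only global information, and the task is to localize it. Constants in this section may depend on the constant in (c).

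Apply (c) to $P_x$. By Lemma 2.2 and (2.2),
$$1\lesssim\langle P_x\rangle_{B_x/2}\lesssim\omega^x(8B_x)\le1.$$
In particular $\|\nabla P_x\|^2\lesssim\kappa(x)$. Testing the equation of $P_x$ with $|\zeta|$, we obtain, for all $x\in\Omega$,
$$\omega^x(8B_x)\gtrsim1,\qquad\kappa(x)\langle|\zeta|\rangle_{B_x/2}^2\lesssim\|\nabla\zeta\|^2\quad(\zeta\in H_0).\tag{4.1}$$

Fix $x$. It suffices to find $\Lambda$, independent of $x$, such that
$$\int_{\Lambda B_x}|\nabla\phi|^2\,dm\gtrsim\kappa(x)\quad\text{if }\phi\in\mathrm{Lip}_c(\Omega),\ 0\le\phi\le1,\ \langle\phi\rangle_{B_x/2}\ge\tfrac12.\tag{4.2}$$

To see this, let $\varphi\in C_c^\infty(\Omega)$ be normalized by $\langle|\varphi|\rangle_{B_x/2}=1$. If $\langle||\varphi|-1|\rangle_{B_x/2}\ge\frac12$, use (I1). Otherwise apply (4.2) to $\min(|\varphi|,1)$. In either case $\kappa(x)\lesssim\int_{\Lambda B_x}|\nabla\varphi|^2dm$, and a further use of (I1) gives (C).

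Fix $\phi$ as in (4.2). Take $\psi\in\mathcal L^+$ with $1_{8B_x}\le\psi\le1_{9B_x}$ and $|\nabla\psi|\le1/\delta(x)$, and put $v=u_\psi$. Then $0\le v\le1$ and $\|\nabla(v-\psi)\|^2\lesssim\kappa(x)$. By (4.1) and Harnack's inequality, $v\ge2\tau$ on $B_x/2$ for a uniform $\tau>0$.

**Step 1. If $v\le\tau$ on $\Omega\setminus\Lambda B_x$, then (4.2) holds.**

Let $v_1=(v-\tau)^+$. It is a subsolution that vanishes outside $\Lambda B_x$. Let $P=S^*(\delta(x)^{-2}1_{B_x/2},0)\ge0$. By (4.1), $\|\nabla P\|^2\lesssim\kappa(x)$.

Caccioppoli's inequality $\|\eta\nabla v\|\lesssim\|\nabla\eta\|$ extends from $\eta\in C_c^\infty(\Omega)$ to $\eta=P$ by Fatou's lemma. Since $\mathcal E(v_1,\phi P)\le0$,
$$\begin{aligned}\kappa(x)&\lesssim\delta(x)^{-2}\int_{B_x/2}v_1\phi\,dm\le\mathcal E(v_1\phi,P)-\mathcal E(v_1,\phi P)\\&=\int\big(v_1A\nabla\phi\cdot\nabla P-PA\nabla v_1\cdot\nabla\phi\big)\,dm\lesssim\kappa(x)^{1/2}\Big(\int_{\Lambda B_x}|\nabla\phi|^2dm\Big)^{1/2}.\end{aligned}$$
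This proves Step 1.

Now put $r_j=4^j\delta(x)$ and consider the shells
$$T_j=\{y:r_j\le|y-x|<r_{j+1}\},\qquad2\le j\le J.$$
Here $J=1+N(2M+2)$, the integers $N,M$ are chosen below, and $\Lambda=4^{J+1}$.

**Step 2. Suppose that at least $N$ shells meet $\partial\Omega$.**

In each such shell choose a sphere $\Sigma=\partial B(x,r)$ that meets $\partial\Omega$. Choose $\psi_j\in\mathcal L^+$, with $\psi_j\le1$, equal to $1$ where $\frac34r\le|y-x|\le\frac54r$ and supported where $r/2\le|y-x|\le2r$.

From $y\in\Omega\cap\Sigma$, follow a great circle towards a point of $\Sigma\cap\partial\Omega$. Stop at the first point $y'$ with $\delta(y')\le r/32$. Then $\psi_j=1$ on $8B_{y'}$. By (4.1) and a Harnack chain of bounded length, $u_{\psi_j}(y)\gtrsim1$.

By (2.3), $v\le Cu_{\psi_j}$ outside $B(x,r)$. Since $\sum_j\psi_j\le3$, summing gives $Nv\le3C$ outside $\Lambda B_x$. Choose $N\ge3C/\tau$, and Step 1 applies.

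**Step 3. Suppose that fewer than $N$ shells meet $\partial\Omega$.**

Then some consecutive shells $T_{k-M},\dots,T_{k+M}$ miss $\partial\Omega$. For these put $\kappa_j=m(T_j)/r_j^2$. Let $\epsilon>0$ be a small constant.

Suppose first that $\kappa_j\le\epsilon\kappa(x)$ for some $j$. Apply (4.1) to $\eta\phi$, where $\eta$ is a radial cutoff falling from $1$ to $0$ across $T_j$. This gives
$$\kappa(x)\lesssim\int_{\Lambda B_x}|\nabla\phi|^2dm+\epsilon\kappa(x),$$
which proves (4.2) if $\epsilon$ is small.

We may now assume that all $\kappa_j>\epsilon\kappa(x)$. The union of these shells is connected, misses $\partial\Omega$ and meets $\Omega$, so it lies in $\Omega$. If $|y-x|=2r_j$, then $r_j\le\delta(y)\le2r_j+\delta(x)$. Consequently $\kappa(y)\simeq\kappa_j$ and
$$B_y/2\subset\{z:\tfrac34r_j<|z-x|<4r_j\}.$$
In particular $\psi=0$ on $B_y/2$.

Suppose next that $\kappa_j\ge\kappa(x)/\epsilon$ for some $j$. Apply (4.1) at such points $y$ to $v-\psi$, and use Harnack's inequality. This gives $v^2\lesssim\epsilon$ on $\partial B(x,2r_j)$. For small $\epsilon$, (2.3) gives $v\le\tau$ outside that ball, and Step 1 applies. We now fix $\epsilon$.

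It remains to exclude the case $\epsilon\kappa(x)<\kappa_j<\kappa(x)/\epsilon$ for all $j$. Apply (4.1) at a point $y$ with $|y-x|=2r_k$ to
$$\zeta(z)=\min\Big\{1,\Big(2-\frac2M\Big|\log_4\frac{|z-x|}{r_k}\Big|\Big)^+\Big\}\in\mathrm{Lip}_c(\Omega).$$
For $M\ge2$ we have $\zeta=1$ on $B_y/2$. Therefore
$$\epsilon\kappa(x)\lesssim M^{-2}\sum_j\kappa_j\lesssim\frac{\kappa(x)}{\epsilon M}.$$
This is impossible for large $M$. Theorem A is proved. ∎

## 5. Proof of Theorem C

Constants may now depend on $p$, on the doubling constant of $\mu$, and on the estimate being assumed. Let $\mathcal M$ be the Hardy–Littlewood maximal operator of $\mu$.

Fix $D$ such that $\mu(tB)\le Ct^D\mu(B)$ for $t\geq1$ and balls $B$ centred on $\partial\Omega$. Since $\Delta_y\supset\partial\Omega\cap B(\hat y,\delta(y))$,
$$\mu(B(\xi,r))\lesssim\max\{1,r/\delta(y)\}^D\mu(\Delta_y)\qquad(\xi\in\partial\Omega,\ y\in\Omega\cap B(\xi,5r)).\tag{5.1}$$
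Doubling also gives $\rho\simeq\rho(x)$ on $B_x/2$. By Fubini's theorem,
$$\int_\Omega h\,dm\simeq\int_{\partial\Omega}\mathcal A(\rho\delta h)\,d\mu\qquad(h\ge0).\tag{5.2}$$

We use two auxiliary conditions, each required for all $x\in\Omega$ and $\phi\in\mathcal L^+$:
$$u_\phi(x)\lesssim\mu(\Delta_x)^{-1/p}\|\phi\|_p,\tag{R}$$
$$W(\delta\nabla u_\phi)(x)\lesssim\mu(\Delta_x)^{-1/p}\|\phi\|_p.\tag{G}$$

Theorem B shows that (i)–(iv) are equivalent. Clearly (v) implies (vi) and (vii). By (I2) and (I3), $W(\delta\nabla u_g)\lesssim u_{|g|}$, so (i) implies (viii). Integrating over $\Delta_x$ shows that (viii) implies (G). It remains to prove
$$\text{(i)}\Rightarrow\text{(v)},\qquad\text{(vi)}\Rightarrow\text{(R)},\qquad\text{(vii)}\Rightarrow\text{(G)}\Rightarrow\text{(R)}\Rightarrow\text{(i)}.$$

### 5.1. (i)⇒(v)

Let $v=S^*(f,F)$ and $b=W_{s'}f+W(F/\delta)$. Define a finite measure on $\partial\Omega$ by $\sigma=\int b(y)\,\omega^y\,dm(y)$. For $0\le g\in C_c(\partial\Omega)$, (5.2) and (i) give
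$$\int g\,d\sigma=\int bu_g\,dm\lesssim\int\mathcal Nu_g\;\mathcal A(\rho\delta b)\,d\mu\lesssim\|g\|_p\|\mathcal A(\rho\delta b)\|_{p'}.$$
Thus $d\sigma=k\,d\mu$ with $\|k\|_{p'}\lesssim\|\mathcal A(\rho\delta b)\|_{p'}$.

Fix $x$. Let $H$ be a bounded vector field vanishing outside $B_x/2$, with $WH(x)\le1$, and let $u=S(0,H)$. By (1.1) and (2.2), $[u](y)\lesssim\delta(x)\omega^y(8B_x)$. By (2.1) and Hölder's inequality,
$$\Big|\int H\cdot\nabla v\,dm\Big|=\Big|\int(fu+F\cdot\nabla u)\,dm\Big|\lesssim\int b\,[u]\,dm\lesssim\delta(x)\sigma(8B_x).$$

Taking the supremum over $H$ gives $W(\rho\nabla v)(x)\lesssim\sigma(8B_x)/\mu(\Delta_x)$. Hence $\widetilde{\mathcal N}(\rho\nabla v)\lesssim\mathcal Mk$. The maximal theorem proves (v), even with $L^{s'}$ averages of $f$ in place of $L^2$ averages.

### 5.2. (vi)⇒(R) and (vii)⇒(G)

Let $v=S^*(f,F)$, and take $v_\varepsilon,F_\varepsilon$ from Lemma 3.2. By (2.1) and (5.2),
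$$\Big|\int(fv_\varepsilon+F\cdot\nabla v_\varepsilon)\,dm\Big|=\Big|\int F_\varepsilon\cdot\nabla v\,dm\Big|\lesssim\|\widetilde{\mathcal A}(\delta F_\varepsilon)\|_p\|\widetilde{\mathcal N}(\rho\nabla v)\|_{p'}.$$
Letting $\varepsilon\to0$ gives
$$\Big|\int(fu_\phi+F\cdot\nabla u_\phi)\,dm\Big|\lesssim\|\phi\|_p\|\widetilde{\mathcal N}(\rho\nabla v)\|_{p'}.\tag{5.3}$$
If $h$ vanishes outside $B_x/2$, then (2.2) gives
$$\|\widetilde{\mathcal A}(\rho\delta h)\|_{p'}\lesssim m(B_x)\,\mu(\Delta_x)^{-1/p}\,Wh(x).$$

Under (vi), take $(f,F)=(1_{B_x/2},0)$ in (5.3). Harnack's inequality gives (R). Under (vii), take $(f,F)=(0,\delta H)$ with $H$ as in §5.1. The supremum over $H$ gives (G).

### 5.3. (G)⇒(R)

We need a form of the classical Carleson estimate; compare [CFMS].

**Lemma 5.1.** *Let $z\in\Omega$, and let $\phi\in\mathcal L^+$ vanish on $\partial\Omega\cap B(z,r)$. Suppose that $u_\phi(y)\le K\max\{1,r/\delta(y)\}^D$ on $\Omega\cap B(z,r)$. Then $u_\phi(z)\lesssim K\min\{1,\delta(z)/r\}^\beta$.*

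*Proof.* Put $t(y)=1-|y-z|/r$ and $Z=\sup_{\Omega\cap B(z,r)}t^Du_\phi<\infty$. Let $0<\epsilon<1$.

If $\delta(y)\ge\epsilon t(y)r$, then $t(y)^Du_\phi(y)\le K\epsilon^{-D}$. Otherwise apply (2.4) in $B(y,t(y)r/2)$, where $t\ge t(y)/2$. This gives $t(y)^Du_\phi(y)\le C\epsilon^\beta Z$.

Choosing $\epsilon$ small yields $Z\lesssim K$. So $u_\phi\lesssim K$ on $\Omega\cap B(z,r/2)$, and one more use of (2.4) finishes the proof. ∎

Assume (G). By (I1) and (I2),
$$\operatorname*{osc}_{B_y/4}u_\phi\lesssim\mu(\Delta_y)^{-1/p}\|\phi\|_p.\tag{5.4}$$
Fix $\tau>0$. Let $K_\tau\le1/\tau$ be the least constant such that
$$u_\phi(x)\le K_\tau\big(\tau+\mu(\Delta_x)^{-1/p}\|\phi\|_p\big)\qquad(x\in\Omega,\ \phi\in\mathcal L^+,\ \phi\le1).$$
It suffices to bound $K_\tau$ independently of $\tau$.

**Path estimate.** Let $\Gamma$ be a path of length at most $4r$ from $z\in\Omega$ to $\xi\in\partial\Omega$. Suppose that $\phi\in\mathcal L^+$, $\phi\le1$, vanishes at all boundary points at distance less than $r/16$ from $\Gamma$. Then for $0<\eta<1$,
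$$u_\phi(z)\le(C\eta^\beta K_\tau+C_\eta)\,Q,\qquad Q=\tau+\mu(B(\xi,r))^{-1/p}\|\phi\|_p.\tag{5.5}$$

To prove this, let $z'$ be the first point of $\Gamma$ with $\delta(z')\le\eta r$. By (5.1) and Lemma 5.1 in $B(z',r/16)$, we have $u_\phi(z')\lesssim\eta^\beta K_\tau Q$. If $z'\ne z$, then $\delta\ge\eta r$ along $\Gamma$ between $z$ and $z'$. Using (5.4) and (5.1) at most $C/\eta$ times gives $|u_\phi(z)-u_\phi(z')|\le C_\eta Q$. This proves (5.5).

We now split the datum into pieces, each of which is avoided by suitable paths. Fix $x$ and $\phi\in\mathcal L^+$ with $\phi\le1$. Put $r=\delta(x)$ and $Q_x=\tau+\mu(\Delta_x)^{-1/p}\|\phi\|_p$. Choose $\chi\in\mathcal L^+$ with $1_{B(\hat x,r/8)}\le\chi\le1_{B(\hat x,r/4)}$.

*The piece $(1-\chi)\phi$.* On the segment $[x,\hat x]$ we have $\delta(y)=|y-\hat x|$. So every boundary point at distance less than $r/16$ from the segment lies in $B(\hat x,r/8)$. By (5.5),
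$$u_{(1-\chi)\phi}(x)\le(C\eta^\beta K_\tau+C_\eta)Q_x .$$

*The piece $\chi\phi$.* Let $E=\partial\Omega\cap\overline B(\hat x,r/4)$ and $\ell=\operatorname{diam}E\le r/2$. Then $\mu(E)\simeq\mu(\Delta_x)$. If $\ell=0$, then
$$u_{\chi\phi}(x)\le\phi(\hat x)\le\mu(E)^{-1/p}\|\phi\|_p\lesssim Q_x.$$

Suppose $\ell>0$. Cover $E$ by at most $C(n)$ balls $B(\xi_i,\ell/16)$ with $\xi_i\in E$. Cutting off $\phi$, we obtain $\phi_i\in\mathcal L^+$ that vanish outside $B(\xi_i,\ell/8)$, with $\phi_i\le\phi$ and $\chi\phi\le\sum_i\phi_i$ on $\partial\Omega$.

Choose $\xi_i'\in E$ with $r_i:=|\xi_i-\xi_i'|\in[\ell/2,\ell]$. The point $x$ lies outside $B(\xi_i,r_i)$. By (2.3),
$$u_{\phi_i}(x)\le\sup_{\Omega\cap\partial B(\xi_i,r_i)}u_{\phi_i}.$$
Every point of this sphere is joined to $\xi_i'$ by an arc on the sphere of length at most $\pi r_i$. The function $\phi_i$ vanishes within distance $3r_i/4$ of the sphere. Also $\mu(B(\xi_i',r_i))\gtrsim\mu(E)$, because $E\subset B(\xi_i',3r_i)$. So (5.5) gives
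$$u_{\phi_i}(x)\le(C\eta^\beta K_\tau+C_\eta)Q_x.$$

Adding the pieces yields $K_\tau\le C\eta^\beta K_\tau+C_\eta$. Choose $\eta$ with $C\eta^\beta\le\frac12$ and let $\tau\to0$. This proves (R).

### 5.4. (R)⇒(i)

This step follows the usual route through a weak reverse Hölder inequality, as in [HL]. Write $\langle\cdot\rangle^\mu_B$ for $\mu$-averages. All balls in these averages are centred on $\partial\Omega$.

We use Gehring's lemma for doubling metric measure spaces [AHT, Section 6]. *If $t>1$ and $h\geq0$ satisfies $(\langle h^t\rangle_B^\mu)^{1/t}\le C_1\langle h\rangle^\mu_{7B}<\infty$ for all balls, then*
$$(\langle h^{t_1}\rangle^\mu_B)^{1/t_1}\le C_2\langle h\rangle^\mu_{C_2B}$$
*for all balls, where $t_1>t$ and $C_2$ depend only on $t$, $C_1$ and the doubling constant.*

Fix $x$. By (R), $d\omega^x=k\,d\mu$ with $k\in L^{p'}(\mu)$. Let $B=B(\xi,r)$ satisfy $x\notin2B$, and let $\phi\in\mathcal L^+$ vanish outside $B$. Choose $\psi\in\mathcal L^+$ with $1_{6B}\le\psi\le1_{7B}$.

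Let $z\in\Omega\cap\partial(2B)$. By (R), (5.1) and Lemma 5.1, $u_\phi(z)\lesssim\mu(B)^{-1/p}\|\phi\|_p$. Since $\Delta_z\subset6B$, (2.5) gives $u_\psi(z)\gtrsim1$. By (2.3),
$$u_\phi(x)\lesssim\mu(B)^{-1/p}\|\phi\|_p\,\omega^x(7B).$$
By duality,
$$(\langle k^{p'}\rangle_B^\mu)^{1/p'}\lesssim\langle k\rangle^\mu_{7B}\qquad\text{whenever }x\notin2B.\tag{5.6}$$

To apply Gehring's lemma we localize. Let $B_0=B(\xi_0,r_0)$ with $\xi_0\in\partial\Omega$ and $r_0=|\xi_0-x|/20$. Put
$$\Theta=\langle k\rangle^\mu_{7B_0},\qquad e(\xi)=(1-|\xi-\xi_0|/r_0)^+,\qquad h=e^Dk+\Theta.$$
We check that $h$ satisfies the hypothesis with $t=p'$ on every ball $B=B(\xi,r)$.

- If $14r\le r_0e(\xi)$, then $7B\subset B_0$ and $e\simeq e(\xi)$ on $7B$. So (5.6) applies.
- Otherwise $e\le\min\{1,15r/r_0\}$ on $B$. Either $e=0$ on $B$, or $\mu(B_0)\lesssim\max\{1,r_0/r\}^D\mu(B)$. By (5.6) for $B_0$, we get $\langle h^{p'}\rangle^\mu_B\lesssim\Theta^{p'}$. This suffices because $h\ge\Theta$.

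Hence there is $q\in(1,p)$, independent of $x$ and $B_0$, with $(\langle k^{q'}\rangle^\mu_{B_0/2})^{1/q'}\lesssim\Theta$. If $\xi\in\Delta_x$, then $B_0\subset B(\xi,61r_0)$. Hölder's inequality gives
$$\int_{B_0/2}|g|\,d\omega^x\lesssim\omega^x(7B_0)\,\mathcal M(|g|^q)(\xi)^{1/q}.$$

For each $j\ge0$, cover the set $\{\xi'\in\partial\Omega:2^j\delta(x)\le|\xi'-x|<2^{j+1}\delta(x)\}$ by at most $C(n)$ balls $B_0/2$ centred in it. The resulting balls $7B_0$ have bounded overlap. Summing gives
$$\mathcal Nu_g\lesssim\mathcal M(|g|^q)^{1/q}.$$
Since $q<p$, this proves (i), and Theorem C follows. ∎

## 6. Two examples

**Example 6.1: (C) cannot be dropped from Theorems B and C.** Let $\Omega=\{|x|>1\}\subset\mathbb R^2$, $w=1$ and $L=-\Delta$, and let $\mu$ be arclength. Conditions (V), (P) and (T) hold. The Poisson kernel is $(|x|^2-1)/(2\pi|x-\xi|^2)$. Thus $\mathcal Nu_g\lesssim\mathcal Mg$, and $(D_p)$ holds for all $p>1$.

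For large $R$ take $f=R^{-2}1_{\{R<|x|<2R\}}$. Then $\widetilde{\mathcal A}(\delta^2f)\lesssim1$. The solution $u=S(f,0)$ is radial. Having finite energy, it is constant for $|x|>2R$. Computing the flux gives $u=\frac32\log|x|$ for $1<|x|<R$.

Every cone contains $\{|x|>3\}$, so $\widetilde{\mathcal N}u\gtrsim\log R$ on all of $\partial\Omega$. Hence $(PD_p)$ fails for every $p$. This example satisfies all of Mandô's hypotheses, except that (H4) holds only with $\varepsilon=0$.

**Example 6.2: (H1)–(H4) and (P) do not suffice.** The mechanism is that too little of the boundary is visible from inside, as in [KL].

Let $K\subset[0,1]^2$ be the Sierpiński carpet. The set $E=\bigcup_{j\ge0}3^jK$ is porous and Ahlfors regular of dimension $d_0=\log8/\log3>3/2$. Put
$$\Omega=\mathbb R^2\setminus E,\qquad\mu=\mathcal H^{d_0}|_E,\qquad w=\delta^{3/2}.$$
Porosity gives (H1) and $m(B(x,r))\simeq r^2(r+\delta(x))^{3/2}$, so (H3) holds. Ahlfors regularity gives (H2) and $\rho(\xi,r)\simeq r^{5/2-d_0}$, so (H4) holds. Condition (P) holds because $w$ is comparable to a constant on each Whitney ball.

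The square $U=(\frac13,\frac23)^2$ is a component of $\Omega$. With $\psi_\varepsilon$ as in Lemma 3.2,
$$\|\nabla(\psi_\varepsilon1_U)\|^2\lesssim\varepsilon^{1/2}\to0.$$
Let $f\ge0$ be nonzero and compactly supported in $U$. Testing with $\psi_\varepsilon1_U$ shows that $Lu=wf$ has no finite-energy solution.

So if (H5) is only weakened to an interior Poincaré inequality, the Poisson problem may not even be defined. By Theorems B and C, the interior inequality does suffice once (C) is assumed, and (H1) and (H4) can then be discarded.
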